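# The genus-one potential along an idempotent: a short proof of Liu's formula on the big phase space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For semisimple quantum cohomology, X. Liu computed the derivative of the genus-one descendant potential along each idempotent on the big phase space, extending a formula of Givental and Dubrovin–Zhang. We prove this formula by one substitution in Getzler's relation. For any idempotent $e$, the reflection $1-2\,e\circ$ reduces the relation to a total derivative plus one trace, and homogeneity then removes the derivative. The argument needs neither canonical coordinates nor differential equations for the rotation coefficients. It also gives a formula that holds without semisimplicity.

## 1. Introduction

### 1.1. The theorem

Let $Y$ be a compact symplectic manifold of real dimension $2d$. As in [L2], assume $H^{\rm odd}(Y;\mathbb C)=0$. Choose a homogeneous basis $\gamma_1=1,\dots,\gamma_N$ of $H^*(Y;\mathbb C)$, and let $\gamma^\alpha$ be the dual basis for the Poincaré pairing $(\,,)$. Let $q_\alpha$ be half the degree of $\gamma_\alpha$. For projective $Y$ one may instead take $q_\alpha$ to be the holomorphic degree. Repeated Greek indices are summed.

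The big phase space has coordinates $t_n^\alpha$ for $n\ge0$, and trivial connection $\nabla$. Write $\tau_n(\gamma_\alpha)=\partial/\partial t^\alpha_n$ and $\tau_0(\gamma_\alpha)=\gamma_\alpha$. A vector field is *primary* if it is a combination of the $\gamma_\alpha$ with functions as coefficients. Functions are formal power series, or elements of an algebraic extension of their fraction field, to which derivations extend uniquely.

Let $F_g$ be the genus-$g$ descendant potential, and put
$$
\langle V_1,\dots,V_k\rangle_g=(\nabla^kF_g)(V_1,\dots,V_k),\qquad
V\circ W=\langle V,W,\gamma^\alpha\rangle_0\,\gamma_\alpha,\qquad
\Delta=\gamma_\alpha\circ\gamma^\alpha .
$$
With $\tilde t^\alpha_n=t^\alpha_n-\delta_{n,1}\delta_{\alpha,1}$, the Euler field is
$$
X=\sum_{n,\alpha}(1-n-q_\alpha)\,\tilde t^\alpha_n\,\tau_n(\gamma_\alpha)-\sum_{n,\alpha}\tilde t^\alpha_{n+1}\,\tau_n\big(c_1(Y)\cup\gamma_\alpha\big).
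$$

The theory is *semisimple* if $X\circ$ has distinct eigenvalues $u_1,\dots,u_N$ on primary fields. The eigenvectors can then be normalized so that $e_i\circ e_j=\delta_{ij}e_i$ (see §4). Put
$$
g_i=(e_i,e_i),\qquad r_{ij}=\frac{e_j(g_i)}{2\sqrt{g_ig_j}} .
$$
The main result of [L2], Proposition 3.5 there, is the following.

**Theorem 1 (Liu).** *In the semisimple case, on the big phase space,*
$$
24\,\langle e_i\rangle_1=12\sum_j(u_i-u_j)\,r_{ij}^2-\sum_j\sqrt{\frac{g_i}{g_j}}\;r_{ij}\qquad(1\le i\le N).
$$

### 1.2. Earlier proofs

On the small phase space the formula was conjectured by Givental [Gi] and proved by Dubrovin and Zhang [DZ1, Theorem 3]. They rewrite Getzler's equation [Ge] in canonical coordinates, and report the central identity as the outcome of "tedious calculations". The Dijkgraaf–Witten relation [DW] then gives $F_1$ on the big phase space.

Liu [L2] works directly on the big phase space. He first derives the differential equations for $e_i$, $u_i$, $g_i$ and $r_{ij}$, in both primary and descendant directions. He then expands each genus-zero term of Getzler's equation in these quantities.

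There are two other routes. Liu [L1] and Lin [Lin] insert quantum powers of the Euler field into Getzler's equation. They obtain the genus-one Virasoro constraints in the semisimple case, first proved in [DZ2], and these determine $dF_1$. Teleman's classification [T] determines all genera, using the stable cohomology of the moduli spaces of curves.

### 1.3. What is new

We deduce Theorem 1 from the following statement, which to my knowledge is new.

**Theorem 2.** *Do not assume semisimplicity. Let $e$ be any vector field with $e\circ e=e$, and let $P$ be the operator $e\circ$ on primary fields. Then, for every vector field $W$,*
$$
W\Big(24\langle e\rangle_1-\langle e,e,e,\Delta\rangle_0\Big)=-6\operatorname{tr}\big(\nabla_eP\,\nabla_WP\big).\tag{1}
$$
*Consequently,*
$$
24\langle e\rangle_1=\langle e,e,e,\Delta\rangle_0+6\operatorname{tr}\big(\nabla_eP\,\nabla_XP\big).\tag{2}
$$

Here $P$ may have any rank. Theorem 1 is (2) written in an eigenbasis.

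The idea of inserting three copies of an idempotent into Getzler's equation, and then using homogeneity, is taken from [L2, Proposition 3.1]. Step 1 below appears there in the case $e=e_i$, $W=e_j$. Two changes shorten the proof.

* The genus-zero terms are never expanded. They are evaluated by a parity argument for the reflection $1-2P$ (Step 2).
* The fourth insertion is $X$ itself, rather than its primary representative $\sum u_ie_i$. No descendant correction then arises (Step 3).

As a result, the proof of Theorem 1 does not use canonical coordinates, the relations $[e_i,e_j]=0$, or any derivative of $u_i$ or $r_{ij}$. It also needs neither the genus-one topological recursion relation nor the Dijkgraaf–Witten relation. It uses no lemma of [L2].

The proof occupies §§3–4. Section 5, which is not needed for it, recovers Liu's Proposition 3.1 and his application to the Virasoro conjecture. The genus-two results that [L2] announces without proof are not considered.

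## 2. The standard equations

For vector fields $V,W,Z$ put
$$
m(V,W,Z)=\langle V,W,Z,\gamma^\alpha\rangle_0\,\gamma_\alpha .
$$
Define self-adjoint operators on primary fields $b$ by
$$
M_Vb=V\circ b,\qquad M_{V,W}\,b=m(V,W,b).
$$
The definitions and the Leibniz rule give
$$
\nabla_WM_V=M_{V,W}+M_{\nabla_WV},\qquad \nabla_W\Delta=m(W,\gamma_\alpha,\gamma^\alpha),\qquad \operatorname{tr}M_b=(\Delta,b).
$$

We use four standard equations of Gromov–Witten theory. They hold for every $Y$, and all four are also inputs to [L2]. For the first three see, for example, [L1, §1].

**(A) Associativity.** The product $\circ$ is associative on all vector fields. Thus $M_VM_W=M_{V\circ W}=M_WM_V$.

**(S) String equation.** The field $S=-\sum\tilde t^\alpha_{n+1}\tau_n(\gamma_\alpha)$ satisfies $M_S=1$.

**(H) Homogeneity.** The function $XF_1$ is constant, and
$$
XF_0=(3-d)F_0+\tfrac12\big(c_1(Y)\cup\gamma_\alpha,\gamma_\beta\big)\,t_0^\alpha t_0^\beta .
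$$

**(G) Getzler's relation** [Ge]. For every vector field $V$, with powers taken for $\circ$,
$$
\begin{aligned}
0={}&3\langle V^2,V^2\rangle_1-4\langle V^3,V\rangle_1-\langle m(V^2,V,V)\rangle_1+2\langle V\circ m(V,V,V)\rangle_1\\
&+\tfrac16\operatorname{tr}M_{V,\,m(V,V,V)}+\tfrac1{24}\langle V,V,V,V,\Delta\rangle_0-\tfrac14\operatorname{tr}\big(M_{V,V}^2\big).
\end{aligned}
$$
This is Getzler's relation among strata of $\overline{\mathcal M}_{1,4}$, translated by the splitting axiom. Its full polarization is the equation written $G_0+G_1=0$ in [L2].

## 3. Proof of Theorem 2

The field $e=e\circ e$ is primary. Put
$$
P=M_e,\qquad J=1-2P,\qquad A=M_{e,e}.
$$
By (A), $J^2=1$, $Je=-e$, and $J$ commutes with every $M_V$. Differentiating $J^2=1$ shows that $J$ anticommutes with every $\nabla_WP$. An operator that anticommutes with $J$ is conjugate to its negative, so it has trace zero. Hence, for all $V$ and $W$,
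$$
\operatorname{tr}\nabla_WP=0,\qquad \operatorname{tr}(M_V\nabla_WP)=0.\tag{3}
$$

Now differentiate $e\circ e=e$ and $P=M_e$ along $W$, and differentiate $[M_e,M_W]=0$ along $e$. This gives, for every $W$,
$$
m(e,e,W)=J\,\nabla_We,\tag{4}
$$
$$
M_{e,W}=\nabla_WP-M_{\nabla_We},\tag{5}
$$
$$
[P,M_{e,W}]=[M_W,A].\tag{6}
$$
For a primary field $b$, equation (4) reads $\nabla_be=JAb$.

Fix $W$, and write $w=\nabla_We$ and $v=\nabla_ee$. Substitute $V=e+sW$ in (G) and take six times the coefficient of $s$. Let $G_1(W)$ and $G_0(W)$ be the contributions of the first and second lines, so that $G_1(W)+G_0(W)=0$.

**Step 1: the genus-one terms.** The two terms $\pm72\langle e,e\circ W\rangle_1$ cancel. By (4), what remains is
$$
G_1(W)=-24\langle e,W\rangle_1+12\big\langle\,[M_W,A]e+(3P-1)Jw\,\big\rangle_1 .
$$
Since $M_{e,W}e=Jw$, applying (6) to $e$ gives $[M_W,A]e=(P-1)Jw$. The vector in the last correlator is therefore $(4P-2)Jw=-2w$. Thus
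$$
G_1(W)=-24\langle e,W\rangle_1-24\langle w\rangle_1=-24\,W\langle e\rangle_1.\tag{7}
$$

**Step 2: the genus-zero terms.** Using (4) and $\operatorname{tr}M_{W,\,m(e,e,e)}=\langle e,e,e,\nabla_W\Delta\rangle_0$, we have
$$
\begin{aligned}
G_0(W)&=\langle e,e,e,\nabla_W\Delta\rangle_0+\langle e,e,e,W,\Delta\rangle_0+3\operatorname{tr}M_{e,Jw}-6\operatorname{tr}(AM_{e,W})\\
&=W\langle e,e,e,\Delta\rangle_0-3(\Delta,Aw)+3\operatorname{tr}M_{e,Jw}-6\operatorname{tr}(AM_{e,W}).
\end{aligned}
$$
The second equality is the Leibniz rule.

By (5), (3) and (4),
$$
\operatorname{tr}M_{e,Jw}=-(\Delta,\nabla_{Jw}e)=-(\Delta,JAJw).
$$
Also $A=\nabla_eP-M_v$ by (5). Conjugation by $J$ negates $\nabla_eP$ and fixes $M_v$, so $A+JAJ=-2M_v$. The two middle terms therefore add up to
$$
-3\big(\Delta,(A+JAJ)w\big)=6(\Delta,v\circ w)=6\operatorname{tr}(M_vM_w).
$$
By (5) and (3), the last term is
$$
-6\operatorname{tr}\big((\nabla_eP-M_v)(\nabla_WP-M_w)\big)=-6\operatorname{tr}(\nabla_eP\,\nabla_WP)-6\operatorname{tr}(M_vM_w).
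$$
Adding, we obtain
$$
G_0(W)=W\langle e,e,e,\Delta\rangle_0-6\operatorname{tr}(\nabla_eP\,\nabla_WP).
$$
Together with (7), this proves (1).

**Step 3: homogeneity.** Since $[X,\gamma_\alpha]=(q_\alpha-1)\gamma_\alpha$ for each $\alpha$, the Lie derivative $L_X$ acts on primary fields and on tensors built from them. Say that a tensor has *weight* $k$ if $L_X$ multiplies it by $k$. The pairing has weight $2-d$.

The coefficients of $X$ are affine, so $L_X$ commutes with $\nabla$. By (H), the tensor $\langle\,\cdot\,\rangle_1$ has weight $0$, and genus-zero correlators with at least three insertions have weight $3-d$. Hence $\circ$ has weight $1$ and $\Delta$ has weight $d-1$.

Applying $L_X$ to $e=e\circ e$ gives $L_Xe=e+2PL_Xe$, so $L_Xe=Je=-e$. Thus $\langle e\rangle_1$ has weight $-1$. So does $\langle e,e,e,\Delta\rangle_0$, because $(3-d)-3+(d-1)=-1$. Taking $W=X$ in (1) now gives (2). ∎

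## 4. Proof of Theorem 1

The operator $M_X$ is self-adjoint with distinct eigenvalues, so it has an orthonormal eigenbasis $f_1,\dots,f_N$. Every $M_V$ commutes with $M_X$ and is therefore diagonal in this basis. Hence $f_i\circ f_j=\delta_{ij}\lambda_if_i$ for some functions $\lambda_i$. These are nonzero, because $S\circ S$ is a unit for the algebra of primary fields by (S). So $e_i=f_i/\lambda_i$, and with the corresponding choice of square roots,
$$
e_i=\sqrt{g_i}\,f_i,\qquad \Delta=\sum_jf_j\circ f_j=\sum_j f_j/\sqrt{g_j}.
$$

Fix $i$ and apply Theorem 2 to $e=e_i$. Write $B_{jk}=(f_j,Bf_k)$ for the entries of an operator $B$.

By (4), $e_j(g_i)=2(JAe_j,e_i)=-2(Ae_j,e_i)$. That is, $A_{ij}=-r_{ij}$ for every $j$, including $j=i$. Hence
$$
\langle e,e,e,\Delta\rangle_0=(e,A\Delta)=-\sum_j\sqrt{g_i/g_j}\;r_{ij}.\tag{8}
$$

The matrices $\nabla_eP$ and $\nabla_XP$ are symmetric and anticommute with $J$. Their only nonzero entries are therefore in positions $(i,j)$ and $(j,i)$ with $j\ne i$. For such $j$, equations (5) and (6) give
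$$
(\nabla_eP)_{ij}=A_{ij},\qquad (\nabla_XP)_{ij}=(M_{e,X})_{ij}=[M_X,A]_{ij}=(u_i-u_j)A_{ij}.\tag{9}
$$
Consequently
$$
\operatorname{tr}(\nabla_eP\,\nabla_XP)=2\sum_j(u_i-u_j)\,r_{ij}^2 .
$$
Substituting this and (8) into (2) proves Theorem 1. ∎

**Example.** On the small phase space of $\mathbb P^1$ we have $F_0=\frac12x^2y+Q$ with $Q=\exp y$, and $F_1=-y/24$. Here $X=x\partial_x+2\partial_y$ and $\Delta=2\partial_y$. For $e=\frac12(\partial_x+Q^{-1/2}\partial_y)$ one finds $\operatorname{tr}\big((\partial_yP)^2\big)=-\frac18$. Formula (2) then reads $-\frac12Q^{-1/2}=\frac14Q^{-1/2}-\frac34Q^{-1/2}$.

## 5. Two further conclusions of Liu's paper

### 5.1. Descendant directions and Liu's Proposition 3.1

Let $\tau_\pm$ shift descendant levels by $\pm1$, with $\tau_-$ killing primary fields. Put $T(V)=\tau_+V-\langle V,\gamma^\alpha\rangle_0\gamma_\alpha$. The topological recursion relations in genus zero and one [DW; L1, §1.3] state that, for all $V$ and $Z$,
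$$
T(V)\circ Z=0,\qquad 24\langle T(V)\rangle_1=\operatorname{tr}M_V .
$$
Put $\overline W=S\circ W$. The field $W-T(\tau_-W)$ is primary, and multiplying it by $S$ shows that it equals $\overline W$. So
$$
W=\overline W+T(\tau_-W).
$$
In the semisimple case the $e_i$ span the primary fields. Theorem 1 and the genus-one recursion therefore determine $F_1$ up to an additive constant.

**Corollary 3.** *Let $\mathcal L_0=-X-\frac{3-d}{2}T(S)$. For any idempotent $e$, with $G_0$ as in §3,*
$$
24\langle e\rangle_1=\langle e,\tau_-\mathcal L_0,\gamma_\alpha,\gamma^\alpha\rangle_0-G_0(\overline X).
$$

Our $G_0(W)$ is Liu's $G_0(e,e,e,W)$, so the case $e=e_i$ is [L2, Proposition 3.1].

*Proof.* Let $V$ be a coordinate field. Then $\nabla_eT(V)=-V\circ e$. Differentiating $T(V)\circ e=0$ along $e$ gives $m(e,e,T(V))=V\circ e$, so $\nabla_{T(V)}e=-V\circ e$ by (4). Thus $[e,T(V)]=0$, and
$$
24\,T(V)\langle e\rangle_1=e(\operatorname{tr}M_V)=\operatorname{tr}M_{e,V}.
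$$
The two outer expressions are linear over functions in $V$, so they agree for all $V$.

By (7), $24\,\overline X\langle e\rangle_1=G_0(\overline X)$. Hence Step 3 gives
$$
-24\langle e\rangle_1=24\,X\langle e\rangle_1=G_0(\overline X)+\operatorname{tr}M_{e,\tau_-X}.
$$
Finally, $\tau_-\mathcal L_0=-\tau_-X-\frac{3-d}2S$, and $M_{e,S}=\nabla_eM_S=0$ because $\nabla_eS=0$. ∎

### 5.2. The genus-one Virasoro constraints

Put $U=M_X$. Let $\mu$ be the skew-adjoint operator that multiplies $\gamma_\alpha$ by $q_\alpha-d/2$. Then $\nabla_bX=(1-\frac d2-\mu)b$ for primary $b$.

**Corollary 4.** *In the semisimple case, on the big phase space,*
$$
24\langle X\circ X\rangle_1=\operatorname{tr}\big((d-12\mu^2)U\big)-\operatorname{tr}M_{X,X}.\tag{10}
$$

*Proof.* Take $e=e_i$. The operator $P$ has weight $0$, which means $\nabla_XP=[P,\mu]$. So (9) gives $\mu_{ij}=(u_j-u_i)r_{ij}$. Since $\mu$ is skew, symmetrizing in $i$ and $j$ yields
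$$
\sum_{i,j}u_i^2(u_i-u_j)r_{ij}^2=\sum_{i\ne j}\frac{u_i^2\,\mu_{ij}^2}{u_i-u_j}=\frac12\sum_{i,j}(u_i+u_j)\mu_{ij}^2=-\operatorname{tr}(\mu^2U).\tag{11}
$$

By (5) and $[e,X]=e$, we have $\nabla_eU=\nabla_XP+P$. Its $(i,i)$ entry gives $e_i(u_i)=1$.

For primary $a$, let $\operatorname{div}a$ be the trace of $b\mapsto\nabla_ba$ on primary fields. By (3)–(5),
$$
\operatorname{div}e=\operatorname{tr}(JA)=-\operatorname{tr}M_{Jv}=-\langle e,e,e,\Delta\rangle_0 .
$$
Since $\operatorname{tr}(U\mu)=0$, the Leibniz rule gives $\operatorname{div}(X\circ X)=\operatorname{tr}M_{X,X}+(2-d)\operatorname{tr}U$. As $X\circ X=\sum u_i^2e_i$, it follows that
$$
\sum_iu_i^2\langle e_i,e_i,e_i,\Delta\rangle_0=2\operatorname{tr}U-\operatorname{div}(X\circ X)=d\operatorname{tr}U-\operatorname{tr}M_{X,X}.\tag{12}
$$
Multiply Theorem 1 by $u_i^2$, sum over $i$, and use (8), (11) and (12). ∎

To pass to the full set of constraints we use, as [L2] does, the reduction proved in [L1]. Put $b_\alpha=q_\alpha+\frac{1-d}2$, with $q_\alpha$ the holomorphic degree. By [L1, Theorem 0.2], the genus-one Virasoro conjecture for a smooth projective $Y$ is equivalent to the following identity on the small phase space:
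$$
\langle X\circ X\rangle_1=-\frac1{24}\operatorname{tr}M_{X,X}+\frac12\sum_\alpha\Big(b_\alpha(1-b_\alpha)-\frac{b_1+1}6\Big)\langle\gamma_\alpha,\gamma^\alpha\rangle_0 .
$$
Differentiating (H) twice gives $\langle X,\gamma_\alpha,\gamma^\alpha\rangle_0=\langle\gamma_\alpha,\gamma^\alpha\rangle_0$ for each fixed $\alpha$. Also $12b_\alpha(1-b_\alpha)-2(b_1+1)=d-12(q_\alpha-d/2)^2$. The required identity is therefore the restriction of (10), both sides of which are power series. This recovers the genus-one Virasoro conjecture in the semisimple case.

## References

[DW] R. Dijkgraaf and E. Witten, *Mean field theory, topological field theory, and multi-matrix models*, Nuclear Phys. B 342 (1990), 486–522.

[DZ1] B. Dubrovin and Y. Zhang, *Bihamiltonian hierarchies in 2D topological field theory at one-loop approximation*, Comm. Math. Phys. 198 (1998), 311–361; arXiv:hep-th/9712232.

[DZ2] B. Dubrovin and Y. Zhang, *Frobenius manifolds and Virasoro constraints*, Selecta Math. (N.S.) 5 (1999), 423–466.

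[Ge] E. Getzler, *Intersection theory on $\overline{\mathcal M}_{1,4}$ and elliptic Gromov–Witten invariants*, J. Amer. Math. Soc. 10 (1997), 973–998.

[Gi] A. Givental, *Elliptic Gromov–Witten invariants and the generalized mirror conjecture*, in Integrable Systems and Algebraic Geometry (Kobe/Kyoto, 1997), World Scientific, 1998, 107–155.

[Lin] Y. Lin, *Getzler relation and Virasoro conjecture for genus one*, arXiv:1805.10952.

[L1] X. Liu, *Elliptic Gromov–Witten invariants and Virasoro conjecture*, Comm. Math. Phys. 216 (2001), 705–728; arXiv:math/9907113.

[L2] X. Liu, *Idempotents on the big phase space*, arXiv:math/0310409.

[T] C. Teleman, *The structure of 2D semi-simple field theories*, Invent. Math. 188 (2012), 525–588.
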